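\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[text={32pc,610pt},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\R^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Zde}{\mathbb{Z}^d_\eps}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Le}{\mathcal{L}^\eps_\w}
\newcommand{\Lz}{\mathcal{L}^0}
\newcommand{\He}{\mathcal{H}_\eps}
\newcommand{\Reps}{\mathcal{R}_\eps}
\newcommand{\Be}{\mathcal{B}_\eps}
\newcommand{\Bz}{\mathcal{B}_0}
\newcommand{\De}{\mathcal{D}^\eps}
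\newcommand{\Dz}{\mathcal{D}^0}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}

\begin{document}

\title[A short proof of homogenization for the long-range RCM]{A short proof of
homogenization for the random conductance model with degenerate weights and long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Flegel, Heida and Slowik: for stationary and ergodic
conductances on $\Zd$ with jumps of unbounded range, the Poisson equation in a large box
homogenizes almost surely, provided that the jumps have a finite second moment and the lower
tails satisfy an integrability condition. Convergence of the Dirichlet eigenvalues and
eigenfunctions follows.

The proof compares Dirichlet energies. The lower bound comes from one summation by parts,
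applied to truncated functions, and the upper bound from one Taylor expansion. Two-scale
convergence, Moser iteration and local Poincar\'e inequalities are not needed. The argument
also covers the critical integrability exponent $d/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On large scales, a network of random conductances is expected to behave like a homogeneous
medium. One way to make this precise is to solve the Poisson equation in a large box and to
ask whether the rescaled solution approaches that of an equation with constant coefficients.
When the conductances are bounded neither from above nor from below, and edges of any length
are present, the answer depends on moment conditions.

Flegel, Heida and Slowik \cite[Theorem 2.1]{FHS19} proved almost-sure homogenization in this
setting. They assume a finite second moment of the jumps and, for $d\geq2$, a moment of order
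strictly larger than $d/2$ for a local resistance. Their proof combines weighted local
Poincar\'e and Sobolev inequalities, a Moser iteration, stochastic two-scale convergence in
the sense of \cite{ZP06}, a structure theorem for two-scale limits of gradients, and a
duality step that passes from bounded to square-integrable right-hand sides.

Two other works are close to this result. Faggionato \cite{Fag23} homogenizes the massive
Poisson equation on the whole space, for a much larger class of random walks and with no
condition on the lower tails. She avoids the Moser iteration by building cut-off procedures
into the two-scale method. Neukamm, Sch\"affner and Schl\"omerkemper \cite{NSS17} prove
$\Gamma$-convergence of degenerate, possibly nonconvex lattice energies by means of asymptotic
cell formulas and a gluing construction. Their interactions have bounded range.

The main obstacle is the following. To identify the limit, one has to average a function of the
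environment against the unknown solution, and that function is merely integrable. The ergodic
theorem does this only if the solutions are uniformly bounded. For an \emph{equation}, one must
therefore either prove such a bound or control the error caused by a cut-off. For a
\emph{lower bound on the energy} neither is necessary, because truncation can only decrease
the energy.

We therefore prove two inequalities for the energies and read off the convergence of the
minimizers. For the lower bound we pair the gradient of a truncated function with the
divergence-free flux of the corrector and sum by parts (Proposition~\ref{prop:lower}). For the
upper bound we compute the energy of a smooth function perturbed by a bounded approximate
corrector (Proposition~\ref{prop:upper}). In both steps the long jumps enter through the same
Taylor remainder (Lemma~\ref{lem:taylor}). The microscopic structure of the gradients of the
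solutions never has to be identified. Since there is no Moser iteration, a moment of order
exactly $d/2$ suffices. In \cite[Remark 1.3]{FHS19} this endpoint is reached only for jumps
of bounded range.

The individual devices are known. Lower bounds by duality with solenoidal fields are classical
in variational homogenization, see \cite{Zhi84,JKO94}, and oscillating test functions go back
to Murat and Tartar \cite{MT97}. Truncation is used for degenerate scalar problems in
\cite{CS79,ZP08,NSS17,Fag23}. The construction of the corrector is standard, see
\cite[Section 3]{Bis11}. The combination of paths and H\"older's inequality in
Section~\ref{sec:ineq} comes from \cite{ADS16}. The compact embedding, including the critical
exponent, is proved by other means in \cite{NSS17} and \cite[Lemma 4.1]{FHS19}. Versions of
our Lemma~\ref{lem:erg} and of the summation by parts appear in
\cite[Theorem 5.3 and Lemma 5.15]{FHS19}. Our contribution is to arrange these devices so that
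nothing else is required.

No result of these papers is used below. Besides basic Hilbert and Sobolev space theory, we
quote only the multiparameter ergodic theorem, the Sobolev inequality and the compactness
theorem for functions of bounded variation, and $H^2$-regularity on convex domains.

\subsection{Model and notation}

Let $d\geq1$, let $E$ be the set of all unordered pairs of distinct points of $\Zd$, and equip
$\Omega=[0,\infty]^E$ with the product $\sigma$-algebra and a probability measure $\Prob$. For
$\w\in\Omega$ we write $\w_{x,z}=\w(\{x,x+z\})$ and $\w_{x,0}=0$, so that
\begin{equation}\label{eq:sym}
  \w_{x,z}=\w_{x+z,-z}.
\end{equation}
The shifts are given by $(\tau_x\w)_{y,z}=\w_{x+y,z}$. We denote the unit vectors by
$\hat e_1,\dots,\hat e_d$. For $l\in\N$ let
\begin{equation}\label{eq:nu}
  \nu(\w):=\sum_{i=1}^d\ \min_{\gamma}\ \sum_{e\in\gamma}\w(e)^{-1},
\end{equation}
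where the $i$-th minimum runs over the self-avoiding nearest-neighbor paths $\gamma$ from $0$
to $\hat e_i$ with at most $l$ edges. Throughout the paper,
\[
  q:=\max\{1,d/2\}
\]
and the following assumption is in force.

\begin{ass}\label{ass}\leavevmode
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item $\Prob$ is invariant and ergodic under the shifts $(\tau_x)_{x\in\Zd}$.
\item\label{ass:up} $\E\bigl[\sum_{z}\w_{0,z}|z|^2\bigr]<\infty$.
\item\label{ass:low} $\E[\nu^q]<\infty$ for some $l\in\N$, which we fix.
\end{enumerate}
\end{ass}

\begin{remark}\label{rem:ass}
The hypotheses of \cite[Theorem 2.1]{FHS19} imply Assumption~\ref{ass}. The first two
conditions are the same. For $d\geq2$, that theorem requires a moment of order larger than
$d/2$ of a variable $\nu_l^\w(0)$, which is defined like \eqref{eq:nu} but with a sum over all
$2d$ neighbors of the origin and with minima over prescribed families of paths. Hence
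$\nu\leq\nu_l^\w(0)$. For $d=1$ it requires \ref{ass:low} with $l=1$.
\end{remark}

A function $\phi$ on $\Omega$ is called \emph{local} if it is bounded, continuous and depends
on finitely many coordinates. With $\mD\phi(\w,z):=\phi(\tau_z\w)-\phi(\w)$, the homogenized
matrix is the symmetric matrix determined by
\begin{equation}\label{eq:Ahom}
  \xi\cdot\Ah\xi=\inf_{\phi\text{ local}}
  \E\Bigl[\sum_{z}\w_{0,z}\bigl(\xi\cdot z+\mD\phi(\w,z)\bigr)^2\Bigr]\qquad(\xi\in\Rd).
\end{equation}
In Section~\ref{sec:corr} we check that the right-hand side is a quadratic form and that
$\Ah$ is the matrix used in \cite{FHS19}.

\subsection{The rescaled lattice}

As in \cite{FHS19}, let $\eps=1/n$ with $n\in\N$, and put $\Zde=\eps\Zd$, $Q=(-1,1)^d$ and
$Q_\eps=Q\cap\Zde$. A sequence indexed by $\eps$ may be defined for only infinitely many of
these values. In sums, $x$ ranges over $\Zde$ and $z$ over $\Zd$ unless stated otherwise.

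We identify a function $w$ on $\Zde$ with the step function that equals $w(x)$ on the cell
$x+(-\eps/2,\eps/2]^d$; in \cite{FHS19} this step function is called $\Reps^*w$. Thus
$\int w=\eps^d\sum_xw(x)$, and $\|w\|_p$ is the norm in $L^p(\Rd)$. Functions on $Q$ are
extended by zero. Let $\He\subset L^2(Q)$ be the space of lattice functions that vanish outside
$Q_\eps$. The orthogonal projection $\Reps\colon L^2(Q)\to\He$ averages over the cells of
$Q_\eps$.

The difference quotients and the rescaled generator are
\[
  \nabla^\eps w(x,z):=\del^\eps_zw(x):=\frac{w(x+\eps z)-w(x)}{\eps},\qquad
  \Le w(x):=\frac1\eps\sum_z\w_{x/\eps,z}\,\del^\eps_zw(x).
\]
For functions $a,b$ on $\Zde\times\Zd$ we set
\[
  \langle a,b\rangle_{\w,\eps}:=\eps^d\sum_{x,z}\w_{x/\eps,z}\,a(x,z)\,b(x,z)
\]
and write $\|\cdot\|_{\w,\eps}$ for the corresponding seminorm. By \eqref{eq:sym}, for
$w,w'\in\He$,
\begin{equation}\label{eq:green}
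  -\int w'\,\Le w=\tfrac12\langle\nabla^\eps w,\nabla^\eps w'\rangle_{\w,\eps}.
\end{equation}
The discrete and the homogenized energy are
\[
  \De(w):=\|\nabla^\eps w\|_{\w,\eps}^2\quad(w\in\He),\qquad
  \Dz(w):=\int\nabla w\cdot\Ah\nabla w\quad(w\in H^1_0(Q)).
\]
For $M>0$ let $T_Ms:=\max\{-M,\min\{s,M\}\}$. The maps $s\mapsto T_Ms$ and $s\mapsto s-T_Ms$
are $1$-Lipschitz and vanish at zero. Hence they preserve $\He$, and
\begin{equation}\label{eq:trunc}
  \De(T_Mw)\leq\De(w),\qquad\De(w-T_Mw)\leq\De(w).
\end{equation}

Finally, for functions $g$ on $\Omega$ and $\Psi$ on $\Omega\times\Zd$ we abbreviate
\[
  g_\eps(x):=g(\tau_{x/\eps}\w),\qquad\Psi_\eps(x,z):=\Psi(\tau_{x/\eps}\w,z).
\]
The multiparameter ergodic theorem \cite[Section 6.2]{Kre85} states that for every
$g\in L^1(\Prob)$ and every product $B$ of $d$ bounded intervals,
\begin{equation}\label{eq:erg}
  \lim_{\eps\to0}\ \eps^d\sum_{x\in B\cap\Zde}g_\eps(x)=|B|\,\E[g]\qquad\Prob\text{-a.s.}
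\end{equation}
(The case of a box with a corner at the origin implies the general one by inclusion and
exclusion.) Constants $C$ may change from line to line and never depend on $\eps$.

\section{Main results}

We allow a potential $V$, since it causes no extra work. By Remark~\ref{rem:ass}, the case
$V=0$ of the following theorem contains \cite[Theorem 2.1]{FHS19}.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the matrix $\Ah$ is positive definite, and the following holds for
$\Prob$-a.e.\ $\w$. Let $V\in L^\infty(Q)$ be nonnegative and let $f^\eps\in\He$ converge
weakly in $L^2(Q)$ to $f$. Then the problem
\begin{equation}\label{eq:poisson}
  (-\Le+\Reps V)\,u^\eps=f^\eps\qquad\text{on }Q_\eps
\end{equation}
has a unique solution $u^\eps\in\He$, and $u^\eps$ converges strongly in $L^2(Q)$ to the unique
$u\in H^1_0(Q)\cap H^2(Q)$ with
\begin{equation}\label{eq:limit}
  -\nabla\cdot(\Ah\nabla u)+2Vu=2f\qquad\text{a.e.\ in }Q.
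\end{equation}
\end{thm}

The proof is completed in Section~\ref{sec:proof}. The exceptional null set depends neither on
$V$ nor on the sequence $f^\eps$.

Equation \eqref{eq:limit} shows that the limit operator is
$\Lz:=\frac12\nabla\cdot\Ah\nabla$. (For unit nearest-neighbor conductances, $\Ah$ is twice the
identity and $\Lz=\Delta$.) For $V\in L^\infty(Q)$ let $\lambda_1^\eps\leq\lambda_2^\eps\leq\dots$
be the eigenvalues of $-\Le+\Reps V$ on $\He$, with orthonormal eigenvectors $\psi_j^\eps$. Let
$\lambda_1^0\leq\lambda_2^0\leq\dots$ be the Dirichlet eigenvalues of $-\Lz+V$ on $Q$. Both
lists are counted with multiplicity.

\begin{thm}\label{thm:spec}
Under Assumption~\ref{ass}, for $\Prob$-a.e.\ $\w$, all $V\in L^\infty(Q)$ and all $k\in\N$ we
have $\lambda_k^\eps\to\lambda_k^0$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item Every sequence $\eps\to0$ has a subsequence along which $\psi^\eps_1,\dots,\psi^\eps_k$
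converge in $L^2(Q)$ to orthonormal eigenfunctions of $-\Lz+V$ with eigenvalues
$\lambda^0_1,\dots,\lambda^0_k$.
\item Every eigenfunction of $-\Lz+V$ with eigenvalue $\lambda^0_k$ is the limit in $L^2(Q)$ of
linear combinations of those $\psi_j^\eps$ for which $\lambda_j^0=\lambda_k^0$.
\end{enumerate}
\end{thm}

This is the spectral homogenization of \cite[Theorem 2.5]{FHS19}, with the factor $\frac12$ in
$\Lz$ made explicit. We deduce it from Theorem~\ref{thm:main} in Section~\ref{sec:spec}.

\section{Inequalities}\label{sec:ineq}

Let $w\colon\Zd\to\R$. If we write $w(\hat e_i)-w(0)$ as a telescoping sum along the
minimizing path in \eqref{eq:nu} and apply the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:path}
  \sum_{i=1}^d\bigl(w(\hat e_i)-w(0)\bigr)^2\leq\nu(\w)\sum_{|y|_\infty\leq l}\ \sum_z
  \w_{y,z}\bigl(w(y+z)-w(y)\bigr)^2 .
\end{equation}

For $w\in\He$ let $\del^\eps w:=(\del^\eps_{\hat e_i}w)_{i=1}^d$ be the nearest-neighbor
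gradient and let $S(w):=\{\del^\eps w\neq0\}\subset\Rd$. This set is a union of cells with
centers in $\overline Q$, and $|S(w)|\leq(d+1)\,|\{w\neq0\}|$. The total variation of the step
function $w$ equals $\sum_i\|\del^\eps_{\hat e_i}w\|_1$. We use two standard facts about
functions of bounded variation \cite[Theorems 3.47 and 3.23]{AFP00}. First, for $d\geq2$ the
$L^{d/(d-1)}$-norm of a compactly supported function is at most $C(d)$ times its total
variation. Second, a family of functions that vanish outside $Q$ and have bounded $L^1$-norms
and bounded total variations is relatively compact in $L^1$.

\begin{prop}[Sobolev inequality]\label{prop:sob}
There is $C=C(d,l)$ such that, $\Prob$-a.s., for all $\eps$ and all $w\in\He$,
\begin{equation}\label{eq:sob}
  \|w\|_2^2+\|\del^\eps w\|_1^2\leq C\,\|\nu_\eps\|_{L^q(S(w))}\,\De(w).
\end{equation}
\end{prop}

\begin{proof}
After shifting and rescaling, \eqref{eq:path} reads $|\del^\eps w|^2\leq\nu_\eps\Gamma$ for a
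lattice function $\Gamma\geq0$ with $\int\Gamma=(2l+1)^d\De(w)$. Let $p:=2q/(q+1)\geq1$. Since
$\frac1p=\frac1{2q}+\frac12$, H\"older's inequality gives
\[
  \|\del^\eps w\|_p^2\leq(2l+1)^d\,\|\nu_\eps\|_{L^q(S(w))}\,\De(w).
\]
As $S(w)\subset2Q$, we have $\|\del^\eps w\|_1\leq C\|\del^\eps w\|_p$. It remains to show that
$\|w\|_2\leq C\|\del^\eps w\|_p$. For $d=1$ this follows from
$\|w\|_\infty\leq\|\del^\eps w\|_1$, and for $d=2$ it is the first fact above. For $d\geq3$ we
apply that fact to $|w|^s$ with $s=2(d-1)/d$. Here $p=2d/(d+2)$, so the conjugate exponent
satisfies $(s-1)p'=2$. By $\bigl||a|^s-|b|^s\bigr|\leq s(|a|^{s-1}+|b|^{s-1})|a-b|$ and
H\"older's inequality,
\[
  \|w\|_2^s=\bigl\||w|^s\bigr\|_{d/(d-1)}\leq C\bigl\|\del^\eps|w|^s\bigr\|_1
  \leq C\,\|w\|_2^{s-1}\|\del^\eps w\|_p.\qedhere
\]
\end{proof}

\section{Compact embedding}

\begin{lem}\label{lem:comp}
For $\Prob$-a.e.\ $\w$ there is $C(\w)<\infty$ such that
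\begin{equation}\label{eq:poinc}
  \|w\|_2^2\leq C(\w)\,\De(w)\qquad\text{for all $\eps$ and all }w\in\He,
\end{equation}
and every sequence $w^\eps\in\He$ with $\sup_\eps\De(w^\eps)<\infty$ has a subsequence that
converges in $L^2(Q)$.
\end{lem}

\begin{proof}
Fix $\w$ such that \eqref{eq:erg} holds for $B=\overline Q$ and for all the functions
$\nu^q\one_{\{\nu>K\}}$, $K\in\N_0$. The case $K=0$ shows that $\|\nu_\eps\|_{L^q(S(w))}$ is
bounded uniformly in $\eps$ and $w$. Thus \eqref{eq:sob} implies \eqref{eq:poinc}.

If $\De(w^\eps)$ is bounded, then for the same reason $\|w^\eps\|_2$ and
$\|\del^\eps w^\eps\|_1$ are bounded. So a subsequence converges in $L^1$. Along it,
$T_Mw^\eps$ converges in $L^2$ for every $M$. By Chebyshev's inequality,
$|S(w^\eps-T_Mw^\eps)|\leq CM^{-2}$. We apply \eqref{eq:sob} to $w^\eps-T_Mw^\eps$ and use
\eqref{eq:trunc} and $\nu\leq K+\nu\one_{\{\nu>K\}}$. This gives
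\[
  \limsup_{\eps\to0}\|w^\eps-T_Mw^\eps\|_2^2\leq
  C\Bigl(KM^{-2/q}+\E\bigl[\nu^q\one_{\{\nu>K\}}\bigr]^{1/q}\Bigr)
\]
with $C$ independent of $K$ and $M$. The right-hand side becomes arbitrarily small if we first
choose $K$ and then $M$ large. Hence the subsequence is a Cauchy sequence in $L^2$.
\end{proof}

\section{Analytic tools}

\subsection{Ergodic averages with bounded weights}

\begin{lem}\label{lem:erg}
Let $g\in L^1(\Prob)$. For $\Prob$-a.e.\ $\w$ the following holds. If the functions
$h^\eps\colon\Zde\to\R$ are uniformly bounded, vanish outside a common bounded set and converge
in $L^1(\Rd)$ to $h$, then
\[
  \lim_{\eps\to0}\ \eps^d\sum_xh^\eps(x)\,g_\eps(x)=\E[g]\int h.
\]
\end{lem}

\begin{proof}
Fix $\w$ such that \eqref{eq:erg} holds for $T_Kg$ and $|g-T_Kg|$, for all $K\in\N$ and all
boxes with rational corners. The functions $(T_Kg)_\eps$ are bounded by $K$, and the
indicators of these boxes span a dense subspace of $L^1(\Rd)$. Therefore $(T_Kg)_\eps$
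converges weakly-$*$ in $L^\infty(\Rd)$ to $\E[T_Kg]$, and so
$\int h^\eps(T_Kg)_\eps\to\E[T_Kg]\int h$. If $B$ is a rational box that contains all the
supports, then
\[
  \limsup_{\eps\to0}\Bigl|\int h^\eps\,(g-T_Kg)_\eps\Bigr|
  \leq\sup_\eps\|h^\eps\|_\infty\,|B|\;\E\bigl[|g-T_Kg|\bigr].
\]
Now let $K\to\infty$.
\end{proof}

\subsection{The corrector}\label{sec:corr}

Define a measure $\mu$ on $\Omega\times\Zd$ by
$\int a\dd\mu:=\E\bigl[\sum_z\w_{0,z}\,a(\w,z)\bigr]$. By Assumption~\ref{ass}\ref{ass:up} it is
finite, and the coordinates $z_i$ belong to $L^2(\mu)$. Let $L^2_{\rm pot}$ be the closure of
$\{\mD\phi:\phi\text{ local}\}$ in $L^2(\mu)$, and let $\Phi_i$ be the orthogonal projection of
$z_i$ onto the orthogonal complement of $L^2_{\rm pot}$. Put $\Phi=(\Phi_1,\dots,\Phi_d)$. By
definition there are $\Rd$-valued local functions $\phi^k$ such that
\begin{equation}\label{eq:Phik}
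  \Phi^k:=z+\mD\phi^k\to\Phi\qquad\text{in }L^2(\mu)^d\text{ as }k\to\infty.
\end{equation}
The infimum in \eqref{eq:Ahom} is the squared distance from $\xi\cdot z$ to $L^2_{\rm pot}$,
which equals $\int(\xi\cdot\Phi)^2\dd\mu$. Together with orthogonality, this gives
\begin{equation}\label{eq:A2}
  \Ah=\int\Phi\otimes\Phi\dd\mu=\int z\otimes\Phi\dd\mu .
\end{equation}
The first expression is the definition of $\Ah$ in \cite{FHS19}, where $\Phi$ is written as
$z+\chi$.

\begin{lem}\label{lem:corr}
The matrix $\Ah$ is positive definite. Moreover, $\Prob$-a.s.\ the flux
$j(x,z):=\w_{x/\eps,z}\Phi_\eps(x,z)$ satisfies, for all $\eps$, $x$ and $z$,
\begin{equation}\label{eq:flux}
  j(x+\eps z,-z)=-j(x,z),\qquad\sum_{z}|j(x,z)|<\infty,\qquad\sum_{z}j(x,z)=0.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi$ be local and $w(y):=\xi\cdot y+\phi(\tau_y\w)$. By stationarity,
$\E[w(\hat e_i)-w(0)]=\xi_i$. We take square roots and expectations in \eqref{eq:path}, apply the
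Cauchy--Schwarz inequality and optimize over $\phi$. The result is
$|\xi|^2\leq(2l+1)^d\,\E[\nu]\;\xi\cdot\Ah\xi$.

By \eqref{eq:sym} and stationarity, the involution $\iota(\w,z):=(\tau_z\w,-z)$ preserves $\mu$.
Each $\Phi^k$ changes sign under $\iota$, so $\Phi\circ\iota=-\Phi$ holds $\mu$-a.e. Since
$\Phi\in L^1(\mu)^d$, the series $\sum_z\w_{0,z}\Phi(\w,z)$ converges absolutely $\Prob$-a.s.\ and
is integrable. For every local $\phi$,
\[
  0=\int\Phi\,\mD\phi\dd\mu=-2\int\Phi(\w,z)\,\phi(\w)\dd\mu
   =-2\,\E\Bigl[\phi(\w)\sum_z\w_{0,z}\Phi(\w,z)\Bigr].
\]
The local functions form an algebra that contains the constants and generates the
$\sigma$-algebra of $\Omega$. Hence the series vanishes $\Prob$-a.s. This proves
\eqref{eq:flux} at $x=0$, and stationarity extends it to all $x$.
\end{proof}

\subsection{Discrete derivatives}

Let $\theta_\eps(z):=|z|\min\{1,\eps|z|\}$. By Taylor's theorem, and because $|z|\geq1$ for
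$z\neq0$, every $v\in C_{\rm c}^\infty(\Rd)$ satisfies
\begin{equation}\label{eq:taylor}
  \bigl|\del^\eps_zv(x)-z\cdot\nabla v(x)\bigr|+\bigl|\nabla v(x+\eps z)-\nabla v(x)\bigr|
  \leq C(v)\,\theta_\eps(z).
\end{equation}
The next lemma shows that errors of this size are negligible.

\begin{lem}\label{lem:taylor}
$\Prob$-a.s.,
$\ \rho_\eps:=\eps^d\sum_{x\in Q_\eps}\sum_z\w_{x/\eps,z}\,\theta_\eps(z)^2\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
For $m\in\N$ and $\eps\leq1/m$ we have $\theta_\eps\leq\theta_{1/m}$. So \eqref{eq:erg} yields
$\limsup_{\eps\to0}\rho_\eps\leq|Q|\int\theta_{1/m}^2\dd\mu$. Since $\theta_{1/m}(z)\leq|z|$, this
tends to zero as $m\to\infty$ by dominated convergence.
\end{proof}

\subsection{Convergence of energies}

For $\Psi,\Psi'\in L^2(\mu)^d$, the random matrix
\[
  G[\Psi,\Psi'](\w):=\sum_z\w_{0,z}\,\Psi(\w,z)\otimes\Psi'(\w,z)
\]
is integrable with mean $\int\Psi\otimes\Psi'\dd\mu$. For the rest of the paper we fix an $\w$
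for which Lemmas~\ref{lem:comp}, \ref{lem:corr} and \ref{lem:taylor} hold, and for which
Lemma~\ref{lem:erg} holds for all entries of $G[z,\Phi]$, $G[\Phi,\Phi]$ and
$G[\Phi^k,\Phi^k]$, $k\in\N$. Almost every $\w$ has these properties.

Let $F\in C_{\rm c}^\infty(\Rd;\Rd)$ and let $\Psi$ be $\Phi$ or one of the $\Phi^k$. We write
$F\cdot\Psi_\eps$ for the function $(x,z)\mapsto F(x)\cdot\Psi_\eps(x,z)$. By
Lemma~\ref{lem:erg},
\begin{equation}\label{eq:norm}
  \|F\cdot\Psi_\eps\|_{\w,\eps}^2=\eps^d\sum_xF(x)\cdot G[\Psi,\Psi]_\eps(x)\,F(x)
  \ \longrightarrow\ \int F\cdot\E\bigl[G[\Psi,\Psi]\bigr]F .
\end{equation}

\begin{prop}[Lower bound]\label{prop:lower}
Suppose that $w^\eps\in\He$ converges in $L^2(Q)$ to $w$ and that
$\Lambda:=\liminf_{\eps\to0}\De(w^\eps)<\infty$. Then $w\in H^1_0(Q)$ and $\Dz(w)\leq\Lambda$.
\end{prop}

\begin{proof}
Fix $M>0$ and $F\in C_{\rm c}^\infty(\Rd;\Rd)$, and put $t^\eps:=T_Mw^\eps$. We sum by parts:
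\begin{align*}
  \langle\nabla^\eps t^\eps,F\cdot\Phi_\eps\rangle_{\w,\eps}
  &=\eps^{d-1}\sum_{x,z}\bigl(t^\eps(x+\eps z)-t^\eps(x)\bigr)\,F(x)\cdot j(x,z)\\
  &=-\eps^{d-1}\sum_{x,z}t^\eps(x)\,\bigl(F(x+\eps z)+F(x)\bigr)\cdot j(x,z)\\
  &=-\eps^d\sum_{x\in Q_\eps}t^\eps(x)\sum_z\del^\eps_zF(x)\cdot j(x,z).
\end{align*}
In the second line we substituted $(x,z)\mapsto(x+\eps z,-z)$ in the term with
$t^\eps(x+\eps z)$ and used the antisymmetry of $j$. In the third line we used
$\sum_zj(x,z)=0$ to change the sign of $F(x)$. All sums converge absolutely by
\eqref{eq:flux}, since $t^\eps$ has finite support and $F$ is bounded.

Next we replace $\del^\eps_zF$ by $\sum_iz_i\del_iF$. By \eqref{eq:taylor} and the
Cauchy--Schwarz inequality, the error is at most
\[
  CM\rho_\eps^{1/2}\Bigl(\eps^d\sum_{x\in Q_\eps}\operatorname{tr}G[\Phi,\Phi]_\eps(x)\Bigr)^{1/2},
\]
which tends to zero by Lemmas~\ref{lem:erg} and \ref{lem:taylor}. The remaining term is
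\[
  -\sum_{i,m=1}^d\eps^d\sum_xt^\eps(x)\,\del_iF_m(x)\,\bigl(G[z,\Phi]_{im}\bigr)_\eps(x).
\]
The lattice functions $t^\eps\del_iF_m$ are uniformly bounded and converge in $L^1$ to
$(T_Mw)\del_iF_m$. So Lemma~\ref{lem:erg} applies, and with \eqref{eq:A2} we find
\begin{equation}\label{eq:key}
  \lim_{\eps\to0}\ \langle\nabla^\eps t^\eps,F\cdot\Phi_\eps\rangle_{\w,\eps}
  =-\int(T_Mw)\,\nabla\cdot(\Ah F).
\end{equation}

On the other hand, \eqref{eq:trunc} gives
$|\langle\nabla^\eps t^\eps,F\cdot\Phi_\eps\rangle_{\w,\eps}|\leq
\De(w^\eps)^{1/2}\|F\cdot\Phi_\eps\|_{\w,\eps}$, a bound that does not depend on $M$. We let
$\eps\to0$, using \eqref{eq:norm} and \eqref{eq:key}, and then $M\to\infty$. This yields
\[
  \Bigl|\int w\,\nabla\cdot(\Ah F)\Bigr|\leq\Lambda^{1/2}\Bigl(\int F\cdot\Ah F\Bigr)^{1/2}
  \qquad\text{for all }F\in C_{\rm c}^\infty(\Rd;\Rd).
\]
Since $\Ah$ is positive definite, the Riesz representation theorem provides
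$H\in L^2(\Rd;\Rd)$ with $\int H\cdot\Ah H\leq\Lambda$ and
$-\int w\,\nabla\cdot(\Ah F)=\int H\cdot\Ah F$ for all $F$. Every test field has the form
$\Ah F$, so $H=\nabla w$ on $\Rd$. Finally, $w\in H^1(\Rd)$ vanishes outside the cube $Q$, and
therefore $w\in H^1_0(Q)$.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
For $v\in C_{\rm c}^\infty(Q)$ and $k\in\N$ define $v^{\eps,k}\in\He$ by
\[
  v^{\eps,k}(x):=v(x)+\eps\,\nabla v(x)\cdot\phi^k_\eps(x)\qquad(x\in\Zde).
\]
Then $v^{\eps,k}\to v$ uniformly as $\eps\to0$, and
$\lim_{k\to\infty}\lim_{\eps\to0}\De(v^{\eps,k})=\Dz(v)$.
\end{prop}

\begin{proof}
The first claim holds because $\phi^k$ is bounded. By the discrete product rule,
$\nabla^\eps v^{\eps,k}=\nabla v\cdot\Phi^k_\eps+r$, where
\[
  r(x,z)=\bigl(\del^\eps_zv(x)-z\cdot\nabla v(x)\bigr)
  +\bigl(\nabla v(x+\eps z)-\nabla v(x)\bigr)\cdot\phi^k_\eps(x+\eps z).
\]
This remainder vanishes unless $x$ or $x+\eps z$ lies in $Q_\eps$, and
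$|r(x,z)|\leq C(v,k)\,\theta_\eps(z)$ by \eqref{eq:taylor}. With \eqref{eq:sym} it follows that
$\|r\|_{\w,\eps}^2\leq2C(v,k)^2\rho_\eps\to0$. Hence, by \eqref{eq:norm},
\[
  \lim_{\eps\to0}\De(v^{\eps,k})=\int\nabla v\cdot\E\bigl[G[\Phi^k,\Phi^k]\bigr]\nabla v .
\]
By \eqref{eq:Phik} and \eqref{eq:A2}, the matrix on the right converges to $\Ah$ as
$k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Positive definiteness was shown in Lemma~\ref{lem:corr}. Consider the functionals
\begin{align*}
  J^\eps(w)&:=\tfrac12\De(w)+\int\bigl(Vw^2-2f^\eps w\bigr)&&(w\in\He),\\
  J^0(w)&:=\tfrac12\Dz(w)+\int\bigl(Vw^2-2fw\bigr)&&(w\in H^1_0(Q)).
\end{align*}
They are strictly convex and coercive, by \eqref{eq:poinc} and by the positivity of $\Ah$,
respectively. Since $\int Vw^2=\int(\Reps V)w^2$ for $w\in\He$, identity \eqref{eq:green} shows
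that \eqref{eq:poisson} is the Euler--Lagrange equation of $J^\eps$. Thus it has a unique
solution $u^\eps$, which is the minimizer of $J^\eps$. In the same way, the minimizer $u$ of
$J^0$ is the unique weak solution of \eqref{eq:limit} in $H^1_0(Q)$. On a bounded convex
domain, the weak solution of a Dirichlet problem with constant elliptic coefficients, zero
boundary values and right-hand side in $L^2$ belongs to $H^2$ \cite[Theorem 3.2.1.2]{Gri85}.
So $u\in H^2(Q)$, and \eqref{eq:limit} holds almost everywhere.

From $J^\eps(u^\eps)\leq J^\eps(0)=0$ we get $\De(u^\eps)\leq4\|f^\eps\|_2\|u^\eps\|_2$. The
weakly convergent sequence $f^\eps$ is bounded in $L^2$, so \eqref{eq:poinc} shows that
$\De(u^\eps)$ is bounded. By Lemma~\ref{lem:comp}, every subsequence has a further subsequence
along which $u^\eps$ converges in $L^2(Q)$ to some $\bar u$. It suffices to show that
$\bar u=u$.

The integral terms in $J^\eps$ converge along any sequence that converges strongly in $L^2$.
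Hence Proposition~\ref{prop:lower}, the minimality of $u^\eps$ and
Proposition~\ref{prop:upper} show that $\bar u\in H^1_0(Q)$ and that, for every
$v\in C_{\rm c}^\infty(Q)$,
\[
  J^0(\bar u)\leq\liminf_{\eps\to0}J^\eps(u^\eps)
  \leq\lim_{k\to\infty}\lim_{\eps\to0}J^\eps(v^{\eps,k})=J^0(v).
\]
As $C_{\rm c}^\infty(Q)$ is dense in $H^1_0(Q)$, the function $\bar u$ minimizes $J^0$. Thus
$\bar u=u$.
\end{proof}

\section{Proof of Theorem \ref{thm:spec}}\label{sec:spec}

The passage from solutions to spectra is standard, cf.\ \cite[Chapter 11]{JKO94}. We include
the argument for completeness.

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Adding a constant to $V$ shifts all eigenvalues by that constant, so we may assume $V\geq0$.
The operators $\Be:=(-\Le+\Reps V)^{-1}\Reps$ and $\Bz:=(-\Lz+V)^{-1}$ on $L^2(Q)$ are compact,
self-adjoint and nonnegative. Their nonzero eigenvalues are $1/\lambda_j^\eps$ and
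$1/\lambda_j^0$.

Suppose that $f^\eps\rightharpoonup f$ in $L^2(Q)$. Then $\Reps f^\eps\rightharpoonup f$, because
$\Reps$ is self-adjoint and converges strongly to the identity. So $\Be f^\eps\to\Bz f$ by
Theorem~\ref{thm:main}, and $\Bz f^\eps\to\Bz f$ by compactness. Apply this to weakly
convergent subsequences of unit vectors at which the norm of $\Be-\Bz$ is attained. It follows
that $\|\Be-\Bz\|\to0$, and the min-max principle gives
$|1/\lambda_k^\eps-1/\lambda_k^0|\leq\|\Be-\Bz\|\to0$.

For (i), choose a subsequence along which $\psi_j^\eps\rightharpoonup\psi_j$ for all $j\leq k$.
Then $\psi_j^\eps=\lambda_j^\eps\Be\psi_j^\eps$ converges strongly to $\lambda_j^0\Bz\psi_j$.
Hence $\psi_j=\lambda_j^0\Bz\psi_j$, and the $\psi_j$ are orthonormal.

For (ii), let $P_\eps$ be the orthogonal projection onto the span of the $\psi_j^\eps$ with
$\lambda_j^0=\lambda_k^0$. By (i), every subsequence has a further subsequence along which
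these vectors converge to an orthonormal basis of the eigenspace of $\lambda_k^0$. Therefore
$P_\eps\psi\to\psi$ for every $\psi$ in that eigenspace.
\end{proof}

\end{document}
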